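\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{oques}[theorem]{Open Question}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newenvironment{proof}{{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{A Short Proof of the Automorphism Conjecture\\
for Ordered Sets of Width $\leq 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schr\"oder's theorem that the Automorphism
Conjecture holds for ordered sets of width at most $11$. The only group
theory it uses is the orbit-stabilizer theorem. The proof also shows that
the ratio of automorphisms to endomorphisms decays exponentially, and
changing one numerical sequence extends it to width $14$.
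\end{abstract}

\section{Introduction}

All ordered sets in this paper are finite and nonempty. An
{\bf endomorphism} of an ordered set $P$ is a map $f:P\to P$ with
$f(x)\leq f(y)$ whenever $x\leq y$, and an {\bf automorphism} is a
bijective endomorphism. We write $\End(P)$ for the set of endomorphisms
and $\Aut(P)$ for the group of automorphisms. The following question is
Problem 3 of Rival and Rutkowski \cite{RiRut}.

\begin{oques}
{\bf (Automorphism Problem.)} Does
\[
\max_{|P|=n}\frac{|\Aut(P)|}{|\End(P)|}
\]
tend to $0$ as $n\to\infty$?
\end{oques}

The {\bf Automorphism Conjecture} predicts that it does. We say that the
conjecture holds for a class of ordered sets iff the answer is yes when
$P$ is restricted to that class.

The {\bf width} of $P$ is the largest number of pairwise incomparable
elements of $P$. B\'ona and Martin \cite{BonaMartin} proved the conjecture
for graded ordered sets with at most $4$ elements of each rank. Schr\"oder
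proved it for all ordered sets of width at most $11$, in two ways. The
proof in \cite{Sch1} is a long combinatorial induction that must track a
list of forbidden configurations. The proof in \cite{Sch2} (see
Theorem 7.11 there) deconstructs the automorphism group recursively. It
uses a computer calculation and Mar\'oti's bounds for primitive groups
\cite{Maroti}, which depend on the Classification of Finite Simple Groups.
The related machinery of \cite{Sch3} is applied there to width $9$.

The proof given here is self-contained, but it shares its outline with
\cite{Sch2}: either many small subsets can be collapsed by endomorphisms,
or the automorphisms are too few to compete with the roughly $2^n$ maps
into a longest chain. Counting maps into a chain goes back to Duffus,
R\"odl, Sands and Woodrow \cite{DRSW}. Composing automorphisms with local
collapses is a technique from \cite{LiuWan,BonaMartin}, and the relation
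between orbits that we use is Schr\"oder's. Fixing one point at a time is
a standard way to bound a permutation group; see \cite{KLT} for its use
on graphs. The new ingredient is a weight on the orbits, which shows that
each point we fix splits enough orbits to pay for the choice of its image.

Section \ref{collsec} gives two lower bounds for the number of
endomorphisms, one of them in terms of collapsible sets.
Section \ref{linksec} finds collapsible sets among the orbits of an
arbitrary subgroup of $\Aut(P)$. In Section \ref{splitsec},
Proposition \ref{groupbound} bounds the order of any subgroup that fixes a
point in each collapsible set. Section \ref{mainsec} combines these
estimates to prove Schr\"oder's theorem, with an exponential rate, in
Theorem \ref{main}. Section \ref{fourteensec}, which is not needed for
width $11$, extends the result to width $14$.

\section{Collapsible Sets}
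\label{collsec}

Throughout, $P$ is an ordered set with $n$ elements and width at most $w$.
The value of $w$ plays no role until Section \ref{splitsec}. The
{\bf rank} of $x\in P$ is the largest $r$ for which there is a chain
$x_0<\cdots<x_r=x$. Automorphisms preserve rank, and $x<y$ implies that
$x$ has smaller rank than $y$. In particular, at most $w$ elements have
any given rank.

\begin{lem}
\label{chainmaps}
(Compare with Theorem 1 in \cite{DRSW} and Lemma 7.3 in \cite{Sch2}.)
We have $|\End(P)|\geq 2^{n-w}$.
\end{lem}

\begin{proof}
Let $c_0<\cdots<c_h$ be a longest chain. Send the elements of rank $h$ to
$c_h$, and send each element of rank $r<h$ to either $c_r$ or $c_{r+1}$.
This gives at least $2^{n-w}$ maps $f$. If $x<y$ have ranks $r<s$, then
$f(x)\leq c_{r+1}\leq c_s\leq f(y)$, so all of them are endomorphisms.
\end{proof}

\begin{define}
A set $S\subseteq P$ is called {\bf collapsible} iff $|S|\leq 2w$ and some
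endomorphism of $P$ fixes every point outside $S$ and maps $S$ onto a
proper subset of $S$.
\end{define}

\begin{lem}
\label{manycoll}
(Compare with Section 2 of \cite{BonaMartin} and Proposition 7.5 in
\cite{Sch2}.) If $P$ has pairwise disjoint collapsible sets
$S_1,\ldots,S_m$, then
\[
|\End(P)|\geq\left(1+\frac{1}{(2w)!}\right)^m|\Aut(P)|.
\]
\end{lem}

\begin{proof}
Let $f_i$ be an endomorphism that shows $S_i$ to be collapsible. For
$I\subseteq\{1,\ldots,m\}$, let $f_I$ be the composition of the $f_i$ with
$i\in I$. It agrees with $f_i$ on $S_i$ for $i\in I$ and fixes all other
points. Consider the endomorphisms $f_I\circ\Phi$ with $\Phi\in\Aut(P)$.
The range of $f_I\circ\Phi$ contains $S_i$ iff $i\notin I$, so different
sets $I$ give different endomorphisms.

Now fix $I$. If $f_I\circ\Phi=f_I\circ\Psi$, then the permutation
$\sigma:=\Phi\circ\Psi^{-1}$ satisfies $f_I\circ\sigma=f_I$. Hence $\sigma$
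maps each $S_i$ with $i\in I$ to itself and fixes all other points. There
are at most $((2w)!)^{|I|}$ such permutations, so $I$ gives at least
$|\Aut(P)|/((2w)!)^{|I|}$ endomorphisms. Summing over $I$ proves the claim.
\end{proof}

\section{Linked Orbits}
\label{linksec}

In this section, $G$ is any subgroup of $\Aut(P)$, and ``orbit'' means
$G$-orbit. The elements of an orbit have the same rank, so an orbit is an
antichain with at most $w$ elements. Linked orbits, defined next, are
called directly interdependent in Definition 3.3 of \cite{Sch2}.

\begin{define}
Two distinct orbits $C$ and $D$ are {\bf linked} iff some, but not all,
pairs $(c,d)\in C\times D$ are comparable. A subgroup $H$ of $G$
{\bf splits} an orbit $D$ iff $D$ consists of more than one $H$-orbit.
\end{define}

\begin{lem}
\label{linksplit}
Let $C$ and $D$ be linked orbits. Then every subgroup $H$ of $G$ that
fixes a point of $C$ splits $D$.
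\end{lem}

\begin{proof}
Because $G$ is transitive on $C$ and preserves $D$, all elements of $C$
are comparable to the same number of elements of $D$. This number is
neither $0$ nor $|D|$. So, if $H$ fixes $c\in C$, the elements of $D$ that
are comparable to $c$ form a nonempty proper $H$-invariant subset of $D$.
\end{proof}

\begin{lem}
\label{smallcomp}
Let $C$ be an orbit with $|C|>1$.
\begin{enumerate}
\item If $C$ is not linked to any orbit, then $C$ is collapsible.
\item If $C$ is linked to an orbit $D$, and neither of them is linked to
a third orbit, then $C\cup D$ is collapsible.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, let $f$ send all of $C$ to one point of $C$. In the
second case, choose comparable points $c\in C$ and $d\in D$, and let $f$
send $C$ to $c$ and $D$ to $d$. In both cases, let $f$ fix all other
points. We only need to show that $f$ preserves order.

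Let $x<y$, with orbits $A$ and $B$, respectively. Then $f(x)\in A$ and
$f(y)\in B$, so $f(x)$ has smaller rank than $f(y)$, and it suffices to
show that $f(x)$ and $f(y)$ are comparable. If $A$ and $B$ are not linked,
then all pairs in $A\times B$ are comparable, because $(x,y)$ is. If they
are linked, then either $f$ fixes both $x$ and $y$, or we are in the
second case and $\{f(x),f(y)\}=\{c,d\}$.
\end{proof}

\section{Splitting Orbits}
\label{splitsec}

In this section and the next, $w=11$. We weight an orbit with $k$ elements
by
\[
F(k):=2^{k-1}(k-1)!.
\]
The following lemma contains all the arithmetic that we need.

\begin{lem}
\label{weights}
We have $F(1)=1$, and the following hold for all positive integers $i,j,k$
with $k\leq w$ and $\ell:=i+j\leq w$.
\begin{enumerate}
\item\label{w1} $\dfrac{F(\ell)}{F(i)F(j)}\geq\ell$.
\item\label{w2} If $i,j\geq 2$ and $2\leq k\leq\ell$, then
$\dfrac{F(k)}{F(k-1)}\cdot\dfrac{F(\ell)}{F(i)F(j)}\geq k^3$.
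\item\label{w3} $F(k)<8^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{w1} follows from
\[
\frac{F(\ell)}{F(i)F(j)}=2(\ell-1)\binom{\ell-2}{i-1}.
\]

In part \ref{w2}, we have $\ell\geq 4$ and the binomial coefficient is at
least $\ell-2$. Hence the left side is at least $4(k-1)(\ell-1)(\ell-2)$.
For $k\in\{2,3\}$, this is at least $24(k-1)>k^3$. For $k\geq 4$, it is at
least $4\cdot\frac{3k}{4}\cdot\frac{3k}{4}\cdot\frac{k}{2}>k^3$.

For part \ref{w3}, the quotients $F(k+1)/F(k)=2k$ increase, so $F(k)/8^k$
is largest at $k=1$ or at $k=11$. We have $F(1)<8$ and
$F(11)=2^{10}\cdot 10!<2^{10}\cdot 2^{22}<8^{11}$.
\end{proof}

\begin{define}
The {\bf weight} of a subgroup $G$ of $\Aut(P)$ is
$W(G):=\prod_D F(|D|)$, where $D$ runs through the $G$-orbits.
\end{define}

\begin{prop}
\label{groupbound}
Let $G$ be a subgroup of $\Aut(P)$ such that every collapsible set
contains a point that is fixed by $G$. Then $|G|^3\leq W(G)$.
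\end{prop}

\begin{proof}
We use induction on $|G|$. For $|G|=1$, both sides are $1$. Let $|G|>1$.
Among the $G$-orbits with more than one element, let $C$ be a smallest
one. Set $k:=|C|$ and let $H$ be the stabilizer in $G$ of a point
$c\in C$. Then $|G|=k|H|$, and $H$ inherits the hypothesis, so
$|H|^3\leq W(H)$. It therefore suffices to prove $W(G)/W(H)\geq k^3$.

For a $G$-orbit $D$, let $\rho(D)$ be $F(|D|)$ divided by the product of
the numbers $F(|B|)$ over all $H$-orbits $B\subseteq D$. Then
$W(G)/W(H)=\prod_D\rho(D)$, and $\rho(D)=1$ unless $H$ splits $D$. By
part \ref{w1} of Lemma \ref{weights}, merging two sets does not decrease
the product of their weights. Hence, whenever $D$ is partitioned into two
nonempty $H$-invariant sets of sizes $i$ and $j$, we have
\begin{equation}
\label{rho}
\rho(D)\geq\frac{F(i+j)}{F(i)F(j)}\geq|D|\geq k,
\end{equation}
where the last inequality holds by the choice of $C$.

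{\em Case 1: $H$ splits at least three $G$-orbits.}
Then (\ref{rho}) gives $W(G)/W(H)\geq k^3$.

{\em Case 2: $H$ splits at most two $G$-orbits.}
Clearly, $H$ splits $C$. Because $G$ fixes no point of $C$, the set $C$ is
not collapsible. By Lemma \ref{smallcomp}, $C$ is linked to a $G$-orbit
$D$, and, by Lemma \ref{linksplit}, $H$ splits $D$. So $H$ splits no
further orbit, and, again by Lemma \ref{linksplit}, $C$ is linked only to
$D$.

Because $G$ fixes no point of $C\cup D$, this set is not collapsible
either. By Lemma \ref{smallcomp}, $D$ is linked to a third $G$-orbit $E$.
Because $H$ does not split $E$, Lemma \ref{linksplit} shows that $H$ fixes
no point of $D$. Thus $D$ is partitioned into two $H$-invariant sets of
sizes $i,j\geq 2$, with $i+j\geq k$. We apply (\ref{rho}) to this
partition and to the partition of $C$ into $\{c\}$ and $C\setminus\{c\}$.
By part \ref{w2} of Lemma \ref{weights},
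\[
\frac{W(G)}{W(H)}=\rho(C)\rho(D)\geq
\frac{F(k)}{F(k-1)}\cdot\frac{F(i+j)}{F(i)F(j)}\geq k^3.
\]
This completes the induction.
\end{proof}

\section{The Automorphism Conjecture for Width 11}
\label{mainsec}

\begin{theorem}
\label{main}
Let $w=11$. There is a constant $q<1$ such that every ordered set $P$ with
$n$ elements and width at most $w$ satisfies
\[
\frac{|\Aut(P)|}{|\End(P)|}\leq 2^w q^n.
\]
In particular, the Automorphism Conjecture holds for ordered sets of width
at most $11$.
\end{theorem}

\begin{proof}
By part \ref{w3} of Lemma \ref{weights}, there is a $\gamma<2$ with
$F(k)\leq\gamma^{3k}$ for $k=1,\ldots,w$. Choose $\varepsilon>0$ with
$w^{2w\varepsilon}\gamma<2$. Neither constant depends on $P$.

Let $S_1,\ldots,S_m$ be a maximal, possibly empty, family of pairwise
disjoint collapsible sets. If $m\geq\varepsilon n$, then
Lemma \ref{manycoll} gives
\[
\frac{|\Aut(P)|}{|\End(P)|}\leq q_1^n,
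\qquad\text{where }
q_1:=\left(1+\frac{1}{(2w)!}\right)^{-\varepsilon}<1.
\]

Now let $m<\varepsilon n$. Set $X:=S_1\cup\cdots\cup S_m$ and let $G$ be
the group of automorphisms that fix every point of $X$. By maximality,
every collapsible set meets $X$. Proposition \ref{groupbound} gives
$|G|^3\leq W(G)\leq\gamma^{3n}$, that is, $|G|\leq\gamma^n$. Each point of
$X$ has at most $w$ images under automorphisms, so the index of $G$ in
$\Aut(P)$ is at most $w^{|X|}\leq w^{2w\varepsilon n}$. By
Lemma \ref{chainmaps},
\[
\frac{|\Aut(P)|}{|\End(P)|}\leq
\frac{w^{2w\varepsilon n}\gamma^n}{2^{n-w}}=2^w q_2^n,
\qquad\text{where }
q_2:=\frac{w^{2w\varepsilon}\gamma}{2}<1.
\]
The theorem follows with $q:=\max\{q_1,q_2\}$.
\end{proof}

\section{Widths 12, 13 and 14}
\label{fourteensec}

Remark 7.12 in \cite{Sch2} describes obstacles to reaching width $13$ with
the methods used there, and Remark 7.13 outlines how to reach it for
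graded ordered sets. Our proof uses the value of $w$ and the formula for
$F$ only through Lemma \ref{weights}, so we can go further by choosing $F$
more economically. To our knowledge, the following result is new.

\begin{theorem}
\label{fourteen}
The estimate in Theorem \ref{main} also holds for $w=14$, with a suitable
$q<1$. In particular, the Automorphism Conjecture holds for ordered sets
of width at most $14$.
\end{theorem}

\begin{proof}
Set $F(1):=1$ and $F(k):=a_2a_3\cdots a_k$ for $2\leq k\leq 14$, where
$a_2:=2$, $a_3:=4$, and the remaining $a_k$ are as follows.
\begin{center}
\footnotesize
\begin{tabular}{c|ccccccccccc}
$k$&4&5&6&7&8&9&10&11&12&13&14\\ \hline
$a_k$&6&7&8&10&11&12&13&15&16&17&18\\
$a_k^2a_{k-1}$&144&294&448&800&1210&1584&2028&2925&3840&4624&5508\\
$2k^3$&128&250&432&686&1024&1458&2000&2662&3456&4394&5488
\end{tabular}
\end{center}
It suffices to verify Lemma \ref{weights} for this $F$ and $w=14$. Because
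the $a_k$ increase, we have
\[
\frac{F(\ell)}{F(i)F(j)}=\frac{a_{j+1}\cdots a_\ell}{a_2\cdots a_i}
\geq a_\ell\geq\ell,
\]
which is part \ref{w1}.

If $i,j\geq 2$, then $a_{j+1}\cdots a_{\ell-2}\geq a_3\cdots a_i$, where
empty products are $1$. So the left side in part \ref{w2} is at least
$a_ka_\ell a_{\ell-1}/2$. For $k\in\{2,3\}$, this is at least $12a_k>k^3$.
For $k\geq 4$, it is at least $a_k^2a_{k-1}/2$, which exceeds $k^3$ by the
table.

As before, part \ref{w3} needs to be checked only at the ends of the
range. We have $F(1)<8$ and
$F(14)=3\,387\,499\,315\,200<4\cdot 10^{12}<8^{14}$.
\end{proof}

\section{Conclusion}

The decay in Theorems \ref{main} and \ref{fourteen} cannot be faster than
exponential, because a chain with $n$ elements has one automorphism and
$\binom{2n-1}{n}<4^n$ endomorphisms. We have made no attempt to optimize
$q$.

A change of weights alone cannot settle every bounded width. Part \ref{w1}
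of Lemma \ref{weights} forces $F(k)\geq k!$, which contradicts
part \ref{w3} for $k=20$. Reaching that width along these lines would
require a stronger version of Lemma \ref{chainmaps} or of
Proposition \ref{groupbound}.

\begin{thebibliography}{9}

\bibitem{BonaMartin}
M. B\'ona and R. R. Martin, The endomorphism conjecture for graded posets
with Whitney numbers at most 4, arXiv:2205.15378.

\bibitem{DRSW}
D. Duffus, V. R\"odl, B. Sands and R. Woodrow, Enumeration of
order-preserving maps, Order 9 (1992), 15--29.

\bibitem{KLT}
I. Krasikov, A. Lev and B. D. Thatte, Upper bounds on the automorphism
group of a graph, arXiv:math/0609425.

\bibitem{LiuWan}
W.-P. Liu and H. Wan, Automorphisms and isotone self-maps of ordered sets
with top and bottom, Order 10 (1993), 105--110.

\bibitem{Maroti}
A. Mar\'oti, On the orders of primitive groups, Journal of Algebra 258
(2002), 631--640.

\bibitem{RiRut}
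I. Rival and A. Rutkowski, Does almost every isotone self-map have a fixed
point?, in: Extremal Problems for Finite Sets (Visegr\'ad, 1991), Bolyai
Soc. Math. Studies 3, 1994, pp. 413--422.

\bibitem{Sch1}
B. S. W. Schr\"oder, The Automorphism Conjecture for ordered sets of width
$\leq 11$, arXiv:2209.09312.

\bibitem{Sch2}
B. S. W. Schr\"oder, The Automorphism Conjecture for ordered sets of width
$\leq 11$ (Version 2), arXiv:2305.13438.

\bibitem{Sch3}
B. S. W. Schr\"oder, Towards the Automorphism Conjecture I: Combinatorial
control, arXiv:2308.05715.

\end{thebibliography}

\end{document}
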